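\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uval}{\overline{\mathrm{val}}}
\newcommand{\lval}{\underline{\mathrm{val}}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\Vex}{Vex}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Repeated games with arbitrary sets of states]{Repeated games of incomplete information with arbitrary sets of states}
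\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With finitely many states, the values of a zero-sum repeated game with incomplete information converge to the limit found by R.~Aumann and M.~Maschler (one informed player) or by J.-F.~Mertens and S.~Zamir (two informed players). With infinitely many states and actions this can fail.

We find the exact condition on a closed bounded class of stage games under which both theorems hold for all sets of states and all priors. The payoff matrices must not contain arbitrarily long ladders, i.e., triangular submatrices with a fixed gap. Nothing is required of the dependence of payoffs on the state. For every convex class admitting constant rows and every $N$, the largest error term of an $N$-stage game is equal to the largest height of a ladder of length $N$.

If the uninformed player has $m$ actions, the largest error term is $N^{-\Theta(1/m)}$. Thus one finite action set restores convergence, but not the classical rate $N^{-1/2}$.
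\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two players repeat a zero-sum game $N$ times. Its payoff matrix $A^k$ depends on a state $k\in K$, which is drawn once from a prior $\rho$ and disclosed to Player~1 only. Player~2 can learn about $k$ by watching the actions of his opponent. For finite games, R.~Aumann and M.~Maschler~\cite{AM} proved that the value of this game $\Gamma_N(\rho)$ tends to $\Cav u(\rho)$, the concave envelope of the value of the game in which nobody is informed. The difference $\err[\Gamma_N(\rho)]$ is $O(N^{-1/2})$, and S.~Zamir~\cite{Z} showed that this order is attained. J.-F.~Mertens and S.~Zamir~\cite{MZ} found the limit when both players have private information.

Several papers remove a part of the finiteness assumptions. F.~Gensbittel~\cite{G} allowed general action sets with finite $K$. A.~Neyman~\cite{N} bounded the error term by the entropy of $\rho$, and announced a bound independent of $K$ when both action sets are finite. F.~Sandomirskiy~\cite{S} determined the slowest power rate for each prior on a countable set. He also described a game with an atomless prior in which the error term does not tend to zero. Both players have infinitely many actions in his examples, and he proposed regularity of the payoffs in the state as a way to exclude the failure. This left a basic question unanswered: for which stage games is the Aumann--Maschler theorem true with no restriction on the states?

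The answer turns out to involve each matrix $A^k$ separately. For a matrix $M$ with rows $s=1,\dots,N$ and columns $t=0,\dots,N$ put
\begin{equation}\label{e:height}
h(M)=\frac1N\sum_{s=1}^N\ \min_{t<s}M_{st}\ -\ \max_{1\le s\le t\le N}M_{st}.
\end{equation}
This is the height of the step along the diagonal of $M$. For a class $\C$ of matrices let $\Lambda_N(\C)$ be the supremum of $h$ over the convex hull of $\C$. We show that $\Lambda_N(\C)$ bounds the error term whenever all $A^k$ belong to $\C$. For convex classes admitting constant rows we prove the identity
$$\sup_{\Gamma,\ \rho}\ \err[\Gamma_N(\rho)]=\Lambda_N(\C)\qquad\text{for every }N.$$
We deduce that the Aumann--Maschler theorem holds for a closed bounded class if and only if the class contains no long ladders. The same condition gives the Mertens--Zamir theorem for arbitrary type spaces and arbitrarily correlated types. It is also the condition for the minimax theorem (see \cite{HLM,DG,H}), so in this sense repetition and private information create no new obstruction.

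The condition holds as soon as one player has finitely many actions. If Player~2 has $m$ actions, we show that the largest error term lies between $c_mN^{-14/m}$ and $20N^{-1/m}$. In particular, the anomalously slow convergence discovered in~\cite{S} needs only one infinite action set.

The closest earlier results come from online learning. Following the work on swap regret \cite{DDFG,PR}, M.~Fishelson and M.~Mohri~\cite{FM} obtained dimension-free bounds for calibration and for Blackwell approachability~\cite{B}. Their learner replies to weighted averages of past outcomes and then plays weighted averages of past replies. Our strategy for Player~2 is built on their scheme, to which we add the use of his own private information. J.~Tang~\cite{T} proved that a variant of the scheme is exactly optimal for calibration in high-dimensional Euclidean balls, with a formula of the same type as~\eqref{e:height}. What is new here is the matching lower bound for every class as above, the characterization, the theorem for two informed players, and the rates for finitely many actions of Player~2. Other borrowed arguments are credited where they occur.

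\section{Repeated games with incomplete information: main definitions}\label{s:def}

A game is a tuple $\Gamma=(K,L,I,J,A)$. The type sets $K$ and $L$ are arbitrary measurable spaces. The action sets $I$ and $J$ are finite or countable. The payoff $A^{kl}(i,j)$ is bounded and measurable, and we extend it bilinearly to mixed actions $x\in\Delta(I)$, $y\in\Delta(J)$. The game is \emph{finite} if all four sets are.

In $\Gamma_N(\pi)$ a pair $(k,l)$ is drawn from a probability $\pi$ on $K\times L$. Player~1 learns $k$ and Player~2 learns $l$. At each stage $s=1,\dots,N$ they simultaneously choose actions $i_s$ and $j_s$, which are then made public. Strategies are measurable in the player's type and may use private lotteries. Player~1 maximizes and Player~2 minimizes the expectation of $\frac1N\sum_sA^{kl}(i_s,j_s)$. The lower and upper values are denoted by $\lval$ and $\uval$. We do not assume that they coincide.

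The game is \emph{one-sided} if $L$ is a single point. In this case we call $k$ the state and write $\rho$ for the prior. Put
$$u(\rho)=\sup_{x\in\Delta(I)}\inf_{j\in J}\int A^k(x,j)\,d\rho(k).$$
Let $\Cav u(\rho)$ be the supremum of $\sum\lambda_ru(\rho_r)$ over finite convex decompositions $\rho=\sum\lambda_r\rho_r$. Player~1 can draw $r$ with probability $\lambda_r\frac{d\rho_r}{d\rho}(k)$ and then repeat a nearly optimal mixed action for $u(\rho_r)$. Hence $\lval[\Gamma_N(\rho)]\ge\Cav u(\rho)$. So the \emph{error term}
$$\err[\Gamma_N(\rho)]=\uval[\Gamma_N(\rho)]-\Cav u(\rho)$$
is non-negative and bounds the distance from both values to $\Cav u(\rho)$.

We use the minimax theorem in the following form~\cite{F}. If $X$ is compact and convex, $Y$ is convex, and $\Phi$ is affine in each variable and continuous in $x\in X$, then $\min_X\sup_Y\Phi=\sup_Y\min_X\Phi$.

\subsection{Ladders and their role}

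A \emph{class} is a non-empty family $\C$ of finite real matrices that is closed under deleting, repeating and permuting rows and columns. An infinite matrix belongs to $\C$ if all its finite submatrices do. We denote by $\G(\C)$ the family of games with $A^{kl}\in\C$ for all $k,l$.

Convexity, closedness and convex hulls refer to the matrices of each fixed size. A class \emph{admits constant rows} if it is closed under appending a row all of whose entries are equal to an arbitrary real number. We put $\C^*=\{-a^{\mathsf T}:a\in\C\}$, which is the class seen by the other player.

The \emph{ladder index} of $\C$ is
$$\Lambda_N(\C)=\sup\{h(M): M\in\conv\C\text{ is of size }N\times(N+1)\}.$$
One should think of row $s$ as the action of Player~1 at stage $s$, and of column $t$ as a reply that Player~2 finds after watching $t$ stages. The replies with $t\ge s$ are good, but they come too late.

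An \emph{$\eps$-ladder of length $n$} is an $n\times n$ matrix $M$ such that, for some $\beta$,
$$M_{st}\ge\beta+\eps\quad\text{for }t<s,\qquad M_{st}\le\beta\quad\text{for }t\ge s.$$
A class with entries in $[-1,1]$ is \emph{stable} if for every $\eps>0$ the lengths of its $\eps$-ladders are bounded. The term comes from model theory. Shifting the columns by one shows that $\C^*$ is stable whenever $\C$ is.

\subsection{The Mertens--Zamir equations}

Fix $\Gamma$ and $\pi$, and put $c=\|A\|_\infty$. Let $F$ and $G$ be the cones of bounded non-negative measurable functions on $K$ and on $L$. A pair $(f,g)\in F\times G$ stands for the unnormalized belief $f(k)g(l)\,d\pi$. Let $\W$ consist of the functions $\varphi:F\times G\to\R$ that are positively homogeneous in each variable and satisfy
\begin{align*}
|\varphi(f,g)-\varphi(f',g)|&\le c\int|f-f'|\,g\,d\pi,\\
|\varphi(f,g)-\varphi(f,g')|&\le c\int f\,|g-g'|\,d\pi.
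\end{align*}
It contains $u(f,g)=\sup_x\inf_j\int fg\,A^{kl}(x,j)\,d\pi$. Define
$$\Cav\varphi(f,g)=\sup_{f=\sum f_r}\sum_r\varphi(f_r,g),\qquad \Vex\varphi(f,g)=\inf_{g=\sum g_r}\sum_r\varphi(f,g_r),$$
where the decompositions are finite and lie in $F$ and $G$, respectively.

Both operations preserve $\W$. Indeed, a decomposition of $f$ gives one of $f'$ by $f_r'=f_rf'/f$ (where $f=0$, assign $f'$ to the first term), and then $\sum_r|f_r-f'_r|=|f-f'|$. Pointwise suprema and infima also preserve $\W$. For a one-sided game $\Cav u(1,1)=\Cav u(\rho)$.

The Mertens--Zamir equations are
\begin{equation}\label{e:MZ}
v=\Cav\min(u,v),\qquad v=\Vex\max(u,v).
\end{equation}

\section{The results}\label{s:results}

\subsection{Arbitrary sets of actions}

The first theorem computes the largest error term.

\begin{theorem}\label{t:identity}
For every class $\C$, every one-sided game $\Gamma\in\G(\C)$, every prior $\rho$ and every $N$,
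\begin{equation}\label{e:upper}
0\le\err[\Gamma_N(\rho)]\le\Lambda_N(\C).
\end{equation}
If $\C$ is convex and admits constant rows, then
\begin{equation}\label{e:identity}
\sup_{\Gamma,\ \rho}\ \err[\Gamma_N(\rho)]=\Lambda_N(\C),
\end{equation}
where the supremum may be taken over all one-sided games in $\G(\C)$ or only over finite ones.
\end{theorem}

For example, let $\mathcal H$ be the class of matrices $\langle\xi_i,\eta_j\rangle+b_i$, where $\xi_i,\eta_j$ lie in the unit ball of a Hilbert space and $b_i\in\R$. It is convex (take direct sums) and admits constant rows. By Proposition~\ref{p:hilbert}, its largest error term is $(\pi+o(1))/\ln N$.

The second theorem describes the range of validity of the Aumann--Maschler theorem.

\begin{theorem}\label{t:char}
Let $\C$ be a closed class with entries in $[-1,1]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\C$ is stable.
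\item[(b)] Every matrix game in $\C$ with countable action sets has a value.
\item[(c)] $\err[\Gamma_N(\rho)]\to0$ for every one-sided $\Gamma\in\G(\C)$ and every $\rho$.
\item[(d)] $\err[\Gamma_N(\rho)]\to0$ uniformly over finite one-sided $\Gamma\in\G(\C)$ and all $\rho$.
\end{enumerate}
\end{theorem}

Under these conditions $\Cav u(\rho)$ is also the uniform value, since Player~2 can repeat a good $N$-stage strategy in consecutive blocks. The implication (a)$\Rightarrow$(b) is known \cite{HLM,DG}. Here it appears as the one-state case of~\eqref{e:upper}.

Stability also suffices when both players are informed.

\begin{theorem}\label{t:both}
Let $\C$ be stable, let $\Gamma\in\G(\C)$, and let $\pi$ be any probability on $K\times L$. Then equations~\eqref{e:MZ} have a unique solution $v\in\W$, and
$$v(1,1)-\Lambda_N(\C^*)\le\lval[\Gamma_N(\pi)]\le\uval[\Gamma_N(\pi)]\le v(1,1)+\Lambda_N(\C).$$
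Both $\Lambda_N(\C)$ and $\Lambda_N(\C^*)$ tend to zero.
\end{theorem}

One-sided games are a special case, so by Theorem~\ref{t:char} stability cannot be weakened for closed classes.

\subsection{Finitely many actions}

The matrices with entries in $[-1,1]$ and at most $m$ distinct columns form a stable class, and so do those with at most $m$ distinct rows. Hence the theorems above apply if either $I$ or $J$ is finite.

Let $E_N(m)$ be the supremum of $\err[\Gamma_N(\rho)]$ over all one-sided games with $\#J=m$ and $\|A\|_\infty\le1$, and over all priors.

\begin{theorem}\label{t:finite}
{\rm(i)} For every $m\ge2$ there is $c_m>0$ such that for all $N$
$$c_mN^{-14/m}\le E_N(m)\le20\,N^{-1/m}.$$
Moreover, there is a single one-sided game with $\#J=m$ and countable $K$, and a prior $\rho$, such that
$$\limsup_{N\to\infty}\frac{\ln\err[\Gamma_N(\rho)]}{\ln N}\ge-\frac{14}m.$$

{\rm(ii)} There is an absolute constant $C$ such that for all large $N$ and $\ln^3N\le m\le N$
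$$\frac{\ln m}{20\ln N}\le E_N(m)\le C\,\frac{\ln m}{\ln N}.$$
\end{theorem}

The upper bounds are proved in Sections~\ref{s:index} and~\ref{s:upper}, and the lower bounds in Section~\ref{s:lower}.

\section{The ladder index: upper bounds}\label{s:index}

\subsection{Stable classes}

The next statement is a form of the principle that averaging preserves stability~\cite{BY}. We give a direct proof. It combines the passage from trees to ladders \cite{Ho,DG} with a covering argument from online learning \cite{BPS,RST}.

\begin{proposition}\label{p:stable}
If $\C$ is stable, then $\Lambda_N(\C)\to0$.
\end{proposition}

\begin{proof}
Fix an integer $q$ and put $\alpha=1/q$. For $a\in\C$ let $\bar a$ be the matrix $a$ rounded to the nearest multiples of $\alpha$.

A \emph{tree} in a set $X$ of rows is a complete binary tree with the following labels. Each inner node carries a column $j$ and two multiples $c_-,c_+$ of $\alpha$ with $c_+-c_-\ge3\alpha$. Each leaf carries a row $i\in X$. We require that $\bar a_{ij}=c_-$ if the leaf lies below the left child of the node, and $\bar a_{ij}=c_+$ if it lies below the right child. The \emph{rank} of $X$ is the largest depth of such a tree.

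\emph{Step 1: all ranks are bounded by some $D=D(\C,q)$.}
Suppose the inner nodes of a tree are coloured, and for each colour take the largest depth of an embedded complete subtree of that colour. The sum of these depths is at least the depth of the tree. This follows by induction: if the two halves have different vectors of depths, take the coordinatewise maximum, and otherwise add the root to two subtrees of its own colour.

Take a very deep tree and a row $i_1$ at one of its leaves. Colour a node with column $j$ by $\bar a_{i_1j}$. There are at most $2q+1$ colours, so there is a deep subtree of one colour $c_1$. Let $j_1$ be the column at its root. One of the two numbers at this root, say $c_1'$, differs from $c_1$ by at least $2\alpha$. Pass to the corresponding half of the subtree and repeat. We obtain a long sequence $(i_r,j_r,c_r,c_r')$ with $|c_r-c_r'|\ge2\alpha$ and
$$\bar a_{i_rj_{r'}}=c_r\quad(r'\ge r),\qquad\bar a_{i_{r'}j_r}=c_r'\quad(r'>r).$$
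Keep a long subsequence on which $(c_r,c_r')$ is a constant pair $(c,c')$. If $c'>c$, it is an $\alpha$-ladder in $a$. If $c'<c$, it becomes one after reversing the order and shifting the columns by one. Stability therefore bounds the depth.

\emph{Step 2: prediction.}
Given a row $i$ and columns $j_1,\dots,j_n$, we predict the numbers $\bar a_{ij_\ell}$ one by one. Start with the set $X$ of all rows. At step $\ell$ predict, by a fixed rule, a value $c$ for which $\{i'\in X:\bar a_{i'j_\ell}=c\}$ has the same rank as $X$. Predict $0$ if there is no such value. Any two such values differ by at most $2\alpha$, by the definition of rank.

If the prediction misses $\bar a_{ij_\ell}$ by more than $2\alpha$, correct it to $\bar a_{ij_\ell}$ and replace $X$ by $\{i'\in X:\bar a_{i'j_\ell}=\bar a_{ij_\ell}\}$. This lowers the rank and keeps $i$ in $X$, so there are at most $D$ corrections. The corrected predictions are within $\frac52\alpha$ of $a_{ij_\ell}$. The $\ell$-th of them is determined by $j_1,\dots,j_\ell$ and the list of corrections, and there are at most $(1+(2q+1)n)^D$ lists.

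Now let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, and let $j_\ell$ be a function of $\sigma_1,\dots,\sigma_{\ell-1}$. For a fixed list, the sum of the predictions multiplied by the signs is a martingale with increments in $[-1,1]$. The usual exponential bound for a maximum of such sums gives
\begin{equation}\label{e:rad}
\E\max_i\frac1n\sum_{\ell=1}^n\sigma_\ell a_{ij_\ell}\le\frac52\alpha+\sqrt{\frac{2D\ln(1+(2q+1)n)}n}.
\end{equation}

\emph{Step 3.}
Let $M\in\conv\C$ have $h(M)\ge\eps>0$, and put $\beta=\max_{s\le t}M_{st}$. At least $\eps N/4$ rows satisfy $\min_{t<s}M_{st}\ge\beta+\eps/2$. Together with the columns of the same indices they form an $\frac\eps2$-ladder.

If $2^n\le\eps N/4$, index $2^n$ of these rows and columns by $\sigma\in\{-1,1\}^n$ in lexicographic order. Let $j_\ell$ be the last index that begins with $(\sigma_1,\dots,\sigma_{\ell-1},-1)$. Then $j_\ell<\sigma$ if and only if $\sigma_\ell=1$. Hence
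$$\E\,\sigma_\ell M_{\sigma j_\ell}=\E\,\sigma_\ell(M_{\sigma j_\ell}-\beta)\ge\eps/4.$$
Since $M$ is an average of matrices in $\C$, the left side of~\eqref{e:rad} is at least $\eps/4$ for one of them. For $\alpha\le\eps/20$ this bounds $n$, and so it bounds $N$.
\end{proof}

\subsection{Two examples}

These estimates are essentially known. The upper bounds follow~\cite{FM}, and for the constant $\pi$ see \cite{FSSS,T}. We derive them in the form needed here.

\begin{proposition}\label{p:hilbert}
Let $m\ge2$, and let $\C_m$ be the class of matrices with entries in $[-1,1]$ and at most $m$ distinct columns. For large $N$, both $\Lambda_N(\C_m)$ and $\Lambda_N(\C_m^*)$ are at most $C\ln m/\ln N$ with an absolute constant $C$. Also, $\Lambda_N(\mathcal H)=(\pi+o(1))/\ln N$.
\end{proposition}

\begin{proof}
By the inequalities of Hilbert and M.~Riesz~\cite{R}, the matrix $\big(1/(s-t-\frac12)\big)_{s,t\in\mathbb Z}$ has norm $\pi$ on $\ell^2$, and norm at most $C'/(p-1)$ on $\ell^p$ for $1<p\le2$. Put $n=\lfloor N/\ln^2N\rfloor$ and $\kappa(x)=x^{-1}(1-|x|/n)_+$. The function $(1-|x|/n)_+$ is the Fourier transform of a probability measure. So the matrix $T_{st}=\kappa(s-t-\frac12)$ obeys the same norm bounds. The sum of $\kappa$ over positive half-integers is $\kappa_+=(1+o(1))\ln N$.

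Let $\eps_s=\min_{t<s}M_{st}-\max_{t\ge s}M_{st}$. Then $h(M)\le\frac1N\sum\eps_s$, and the $\eps_s$ do not change when a constant is added to a row. So we may assume $|M_{st}|\le1$ in all cases. For $s\in S=[n,N+1-n]$ we have $\sum_tT_{st}M_{st}\ge\kappa_+\eps_s$, because $\kappa$ is odd. Hence
$$h(M)\le\frac{4n}N+\frac1{N\kappa_+}\sum_{s\in S}\sum_{t=0}^NT_{st}M_{st}.$$
The double sum is linear in $M$, so it suffices to bound it on the class itself.

For $M_{st}=\langle\xi_s,\eta_t\rangle$ it is at most $\pi(N+1)$. For $M\in\C_m$ let $B_1,\dots,B_m$ be the sets of equal columns, and take $p=1+1/\ln(em)$. By H\"older's inequality the double sum is at most
$$\sum_j\|T\one_{B_j}\|_{\ell^1(S)}\le\frac{C'N^{1-1/p}}{p-1}\sum_j(\#B_j)^{1/p}\le eC'(N+1)\ln(em).$$
The case of $m$ distinct rows is the transposed one.

For the lower bound let $\alpha_r=4^{-r}\binom{2r}r$ be the coefficients of $(1-z)^{-1/2}$. With orthonormal vectors $e_r$ put $\xi_s=\sum_{0\le r<s}\alpha_{s-1-r}e_r$ and $\eta_t=\sum_{t\le r<N}\alpha_{r-t}e_r$. Then $\langle\xi_s,\eta_t\rangle=\one_{t<s}$, and all squared norms are at most $\sum_{r<N}\alpha_r^2=(1+o(1))\frac1\pi\ln N$. It remains to normalize.
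\end{proof}

\section{The error term: upper bounds}\label{s:upper}

\subsection{A strategy for Player 2}

Call $\varphi\in\W$ an \emph{upper solution} if
$$\varphi=\Cav\varphi\qquad\text{and}\qquad\Vex\max(u,\varphi)\le\varphi.$$

\begin{proposition}\label{p:main}
If $\Gamma\in\G(\C)$ and $\varphi$ is an upper solution, then $\uval[\Gamma_N(\pi)]\le\varphi(1,1)+\Lambda_N(\C)$.
\end{proposition}

Player~2 will keep track of a linear majorant of $\varphi$, as in the dual games of \cite{DM,GO}. Two lemmas precede the proof. Below, $L^1$ is the space of integrable functions of $k$, and $\E(\cdot\mid k)$ refers to $\pi$. For $g\in G$ let $Z(g)$ be the set of $z\in L^1$ such that
$$|z|\le c\,\E(g\mid k)\qquad\text{and}\qquad\int fz\,d\pi\ge\varphi(f,g)\quad\text{for all }f\in F.$$

\begin{lemma}\label{l:support}
$\min_{z\in Z(g)}\int fz\,d\pi=\varphi(f,g)$ for all $f\in F$ and $g\in G$.
\end{lemma}

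\begin{proof}
For $\psi\in L^1$ put $V(\psi)=\sup_{f\in F}\big(\varphi(f,g)-c\int|\psi-f|g\,d\pi\big)$. This function is superadditive and positively homogeneous, since $\varphi(\cdot,g)$ is. It equals $\varphi(\cdot,g)$ on $F$, and $|V(\psi)|\le c\int|\psi|g\,d\pi$. By the Hahn--Banach theorem, for each $f$ there is a linear majorant of $V$ that equals $V$ at $f$. It obeys the same bound as $V$, so it is given by an element of $Z(g)$.
\end{proof}

\begin{lemma}\label{l:step}
Let $g\in G$, $z\in Z(g)$, $x\in\Delta(I)$, $a,b\ge0$ and $\delta>0$. There are a finite decomposition $g=\sum g_r$, functions $z_r\in Z(g_r)$, finitely supported $y_r\in\Delta(J)$, and a function $e\ge0$ with $\int e\,d\pi\le\delta$, such that
\begin{equation}\label{e:step}
\sum_r\Big(a\,\E\big(g_rA^{kl}(x,y_r)\mid k\big)+b\,z_r\Big)\le(a+b)z+e\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The possible left sides form a convex set $S\subset L^1$. To mix two of them, multiply the $g_r$ and $z_r$ by the mixing weights and concatenate the decompositions.

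If the lemma fails, $(a+b)z$ is at a positive distance from $S+L^1_+$. A separating functional is non-negative, so it is given by some $f\in F$. Thus, for some $\eta>0$,
$$\int f\psi\,d\pi\ge(a+b)\varphi(f,g)+\eta\qquad\text{for all }\psi\in S.$$
Minimize over the $y_r$ and the $z_r$, using Lemma~\ref{l:support}. For every decomposition of $g$ we get
$$\sum_r\big(a\,u(f,g_r)+b\,\varphi(f,g_r)\big)\ge(a+b)\varphi(f,g)+\eta.$$
This contradicts $\Vex\max(u,\varphi)\le\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We may assume $\Lambda_N(\C)<\infty$. Consider the arrays $(w_{st})$ with the following properties. The entries with $t<s$ are non-negative and sum to $1/N$ in each row. The entries with $t\ge s$ are non-positive and have total sum $-1$. These arrays form a compact convex set, and $h(M)$ is the minimum of $\sum w_{st}M_{st}$ over it. By the minimax theorem there is one such array with
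\begin{equation}\label{e:weights}
\sum_{s,t}w_{st}M_{st}\le\Lambda_N(\C)\qquad\text{for all }M\in\conv\C.
\end{equation}
For $t\ge1$ put $a_t=\sum_{s\le t}|w_{st}|$. Put $b_t=a_{t+1}+\dots+a_N$, so that $b_0=1$ and $b_N=0$. After stage $t$ both players know the mixed action
$$x_t=a_t^{-1}\sum_{s\le t}|w_{st}|\,\delta_{i_s}$$
(arbitrary if $a_t=0$).

\emph{The strategy.} Fix $\delta>0$. Player~2 moves along nodes $\nu=(i_1,r_1,\dots,i_t,r_t)$, where the $r$'s are the outcomes of his lotteries. Each node carries $g_\nu\in G$ and $z_\nu\in Z(g_\nu)$. At the root, $g=1$ and $\int z\,d\pi=\varphi(1,1)$.

Suppose he is at a node $\nu$ of length $t-1$ and observes $i_t=i$. He applies Lemma~\ref{l:step} to $(g_\nu,z_\nu,x_t,a_t,b_t)$ and obtains $g_{\nu ir}$, $z_{\nu ir}$, $y_{\nu ir}$ and $e_{\nu i}$. There are countably many pairs $(\nu,i)$, so we can arrange that $\sum_{\nu,i}\int e_{\nu i}\,d\pi\le\delta$. He draws $r_t=r$ with probability $g_{\nu ir}(l)/g_\nu(l)$ and records $y_t=y_{\nu ir}$. With an arbitrary pure action $y_0$, he plays at stage $s$ the mixed action
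$$\bar y_s=N\sum_{t<s}w_{st}\,y_t.$$

\emph{The payoff.} For every play and all $(k,l)$, the matrix $M_{st}=A^{kl}(i_s,y_t)$ lies in $\conv\C$. So~\eqref{e:weights} gives
\begin{equation}\label{e:path}
\frac1N\sum_sA^{kl}(i_s,\bar y_s)\le\Lambda_N(\C)+\sum_ta_tA^{kl}(x_t,y_t).
\end{equation}
The expectation of the left side is the payoff of the game.

We only help Player~1 by showing him each $r_t$. He then knows $\bar y_s$ and can simulate the actions of Player~2, so we may assume that he ignores them. Given $(k,l)$, a node $\nu$ is then reached with probability $p_\nu(k)g_\nu(l)$, where $p_\nu(k)$ is the product of the probabilities of the actions of Player~1 along $\nu$. Here $p_{\nu ir}=p_{\nu i}\le1$ does not depend on $r$, and $\sum_ip_{\nu i}=p_\nu$.

Put $S_t=\sum_\nu\int p_\nu z_\nu\,d\pi$, where the sum is over nodes of length $t$. It converges absolutely because $|z_\nu|\le c\,\E(g_\nu\mid k)$. Multiply~\eqref{e:step} by $p_{\nu i}$, integrate, and sum over $i$ and over nodes $\nu$ of length $t-1$:
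$$a_t\,\E A^{kl}(x_t,y_t)+b_tS_t\le b_{t-1}S_{t-1}+\sum_{\nu,i}\int e_{\nu i}\,d\pi.$$
Summing over $t$ gives $\sum_ta_t\,\E A^{kl}(x_t,y_t)\le\varphi(1,1)+\delta$. Together with~\eqref{e:path} this completes the proof.
\end{proof}

In a one-sided game $\Cav u$ is an upper solution, so~\eqref{e:upper} follows. By Proposition~\ref{p:stable}, condition (a) of Theorem~\ref{t:char} implies (c) and (d). Proposition~\ref{p:hilbert} gives the upper bound in Theorem~\ref{t:finite}(ii).

\begin{remark}\label{r:minimax}
Let $\C$ be stable and let $a$ be a countable matrix in the closed convex hull of $\C$. This hull is a class with the same ladder index as $\C$. In the one-state game with matrix $a$, Player~1 can use a nearly best reply at each stage. Therefore $\uval\,a\le\uval[\Gamma_N]\le\lval\,a+\Lambda_N(\C)$, and so $a$ has a value. This proves (a)$\Rightarrow$(b). It also shows that for $\Gamma\in\G(\C)$ the number $u(f,g)$ is a value and not only a lower value.
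\end{remark}

\subsection{Incomplete information on both sides}

The construction of the solution follows~\cite{MZ}. It needs no compactness.

\begin{proof}[Proof of Theorem~\ref{t:both}]
The function $c\int fg\,d\pi$ is an upper solution. Let $v$ be the infimum of all upper solutions. It is again an upper solution, because superadditivity in $f$ passes to infima and $\Vex$ is monotone.

The function $\Vex v$ is superadditive in $f$, being an infimum of superadditive functions. Also
$$\Vex\max(u,\Vex v)\le\Vex\max(u,v)=\Vex\Vex\max(u,v)\le\Vex v.$$
So $\Vex v\le v$ is an upper solution, and hence $v=\Vex v$. Now $v=\Vex v\le\Vex\max(u,v)\le v$, which is the second equation in~\eqref{e:MZ}.

Put $v'=\Cav\min(u,v)\le v$. Where $u\le v'$, we have $\Vex\max(u,v')\le v'$ trivially. Where $u>v'$, the inequality $v'\ge\min(u,v)$ forces $v'=v$, and then $\Vex\max(u,v')\le\Vex\max(u,v)=v'$. So $v'$ is an upper solution, and $v'=v$. This is the first equation.

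Every solution of~\eqref{e:MZ} in $\W$ is an upper solution, and Proposition~\ref{p:main} gives the upper estimate. By Remark~\ref{r:minimax}, exchanging the players replaces $u$ by $-u$. It also replaces $v$ by $-v$ and $\C$ by $\C^*$, which gives the lower estimate. Both indices tend to zero by Proposition~\ref{p:stable}.

Thus $v(1,1)$ is the limit of the values, for every solution $v$. If $\int fg\,d\pi>0$, then $v(f\,\cdot,g\,\cdot)/\int fg\,d\pi$ solves~\eqref{e:MZ} for the prior proportional to $fg\,d\pi$. Otherwise $v(f,g)=0$. Hence $v(f,g)$ is determined for all $f$ and $g$.
\end{proof}

\subsection{Finitely many actions of Player 2}

Here we prove the upper bound in Theorem~\ref{t:finite}(i). The maximal variation of beliefs is replaced by the growth of finitely many bounded submartingales.

Let Player~2 use only strategies $\tau_s:I^{s-1}\to\Delta(J)$. They form a compact convex set. Against such a strategy, Player~1 may be assumed to choose $(i_1,\dots,i_N)$ by a lottery depending on $k$. The payoff is affine in this lottery and in $\tau$, and it is continuous in $\tau$ by dominated convergence. By the minimax theorem it suffices to find a good reply to each lottery.

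Fix one. Let $\F_t$ be generated by $i_1,\dots,i_t$, let $\rho_t$ be the posterior, and put
$$\gamma_t(y)=\sup_{i\in I}\E\big(A^k(i,y)\mid\F_t\big),\qquad y\in\Delta(J).$$
For each $y$ this is a submartingale with values in $[-1,1]$. It is $1$-Lipschitz in $y$ for the $\ell^1$ norm, and $\min_y\gamma_t(y)=u(\rho_t)$ since $J$ is finite. Also $\E u(\rho_t)\le\Cav u(\rho)$, as one sees by merging all but finitely many histories.

For an integer $q\ge1$ let $Y$ be the set of points of $\Delta(J)$ whose coordinates are multiples of $1/((m-1)q)$. It is a $\frac2q$-net, and
$$\#Y=\binom{(m-1)(q+1)}{m-1}\le(e(q+1))^{m-1}.$$
At stage $s$ Player~2 plays a minimizer $y_{s-1}$ of $\gamma_{s-1}$ over $Y$. His expected loss at this stage is at most
\begin{align*}
\E\gamma_s(y_{s-1})&\le\Cav u(\rho)+\frac2q+\E\big(\gamma_s(y_{s-1})-\gamma_{s-1}(y_{s-1})\big)\\
&\le\Cav u(\rho)+\frac2q+\sum_{y\in Y}\E\big(\gamma_s(y)-\gamma_{s-1}(y)\big).
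\end{align*}
The last step uses that $y_{s-1}$ is $\F_{s-1}$-measurable and that all conditional increments are non-negative. Summing over $s$ gives
$$E_N(m)\le\frac2q+\frac{2(e(q+1))^{m-1}}N.$$
Put $\lambda=N^{1/m}$. If $\lambda\ge3e$, take $q=\lfloor\lambda/e\rfloor-1\ge\lambda/(3e)$, which gives $E_N(m)\le(6e+2)/\lambda$. Otherwise $E_N(m)\le2\le6e/\lambda$. \qed

\section{Games with a large error term}\label{s:lower}

For two words $i$ and $k$, let $|i|$ be the length of $i$, and let $|i\wedge k|$ be the length of their longest common prefix.

\subsection{The password game}

Every ladder can be turned into a game whose error term is nearly its height. The state is a password, and Player~2 tries to guess it. Player~1 discloses it letter by letter and always stays one letter ahead.

\begin{proof}[Proof of identity~\eqref{e:identity}]
Let $M\in\C$ be of size $N\times(N+1)$. Put $\beta=\max_{s\le t}M_{st}$ and $\mu=\max_{s,t}M_{st}$. For a large integer $B$ let $K=J=\{1,\dots,B\}^N$, and let $\rho$ be uniform. Let $I$ be the set of non-empty words of length at most $N$ in the same alphabet. Define
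$$A^k(i,j)=\begin{cases}M_{|i|,\,|j\wedge k|}&\text{if $i$ is a prefix of $k$},\\ 2\beta-\mu&\text{otherwise.}\end{cases}$$
Each $A^k$ is obtained from $M$ by appending a constant row and repeating rows and columns. So the game is in $\G(\C)$.

We claim that $u\le\beta$ at every prior. Given $x\in\Delta(I)$, choose $j\in J$ whose prefixes have the largest total $x$-mass. Fix any state $k$ and put $t=|j\wedge k|$. Let $P_k$ and $P_j$ be the sets of prefixes of $k$ and of $j$ that are longer than $t$. They are disjoint, and $x(P_k)\le x(P_j)$ by the choice of $j$. Against $j$, the rows in $P_k$ give at most $\mu$, and the rows in $P_j$ give $2\beta-\mu$. The common prefixes give at most $\beta$, and all remaining rows give $2\beta-\mu\le\beta$. Hence
$$A^k(x,j)\le\beta+(\mu-\beta)\big(x(P_k)-x(P_j)\big)\le\beta.$$
This holds for all $k$, which proves the claim. So $\Cav u(\rho)\le\beta$.

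Now let Player~1 play at stage $s$ the prefix of $k$ of length $s$. The action $j_s$ is independent of the $s$-th letter of $k$, so $|j_s\wedge k|\ge s$ with probability at most $1/B$. The expected payoff at stage $s$ is therefore at least $\min_{t<s}M_{st}-2\|M\|_\infty/B$. Thus
$$\err[\Gamma_N(\rho)]\ge h(M)-2\|M\|_\infty/B.$$
Let $B\to\infty$ and take the supremum over $M\in\C=\conv\C$. With~\eqref{e:upper}, this proves Theorem~\ref{t:identity}.
\end{proof}

\subsection{Unstable classes}

A symmetric version of the password game needs neither convexity nor constant rows.

\begin{proof}[Proof of Theorem~\ref{t:char}]
It remains to show that (b), (c) and (d) fail if $\C$ contains arbitrarily long $\eps$-ladders.

Colour the pairs $t<s$ of such a ladder by the rounded values of $(M_{st},M_{ts})$. Ramsey's theorem gives a long monochromatic set of indices. Keep the rows at its even positions and the columns at the next odd positions. The result is a ladder that is nearly constant below the diagonal and nearly constant elsewhere. Since $\C$ is closed, there are $\beta<\gamma$ such that $\C$ contains the infinite matrix
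$$H_{st}=\gamma\quad(t<s),\qquad H_{st}=\beta\quad(t\ge s),\qquad s,t\ge0.$$
Its lower value is $\beta$ and its upper value is $\gamma$. So (b) fails.

Let $K$ be the set of infinite binary words, with the uniform prior $\rho$. Let $I=J$ be the set of finite binary words, and put
$$A^k(i,j)=H_{|i\wedge k|,\,|j\wedge k|}.$$
If Player~2 copies the mixed action of Player~1, then in every state the latter has the strictly longer match with probability at most $\frac12$. Hence $u\le(\beta+\gamma)/2$ everywhere.

On the other hand, let Player~1 play at stage $s$ the prefix of $k$ of length $sD$. Player~2 matches its last $D$ letters with probability at most $2^{-D}$. Therefore
$$\err[\Gamma_N(\rho)]\ge\big(\tfrac12-2^{-D}\big)(\gamma-\beta)\qquad\text{for all $N$ and $D$,}$$
and (c) fails. The same argument applies when all words are cut at length $ND$. This gives finite games, so (d) fails too.
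\end{proof}

\begin{remark}
The failure of (c) is not caused by games without a value. The $N$-stage game above has value $\gamma$. For every atomless belief, the non-revealing game is a uniform limit of games with finitely many distinct rows and columns (cut the words), so it has a value as well. Only atomless beliefs enter $\Cav u(\rho)$.
\end{remark}

\subsection{Finitely many actions: from processes to games}

In the password game Player~2 has very many actions. When he has only $m$, we need a random ladder whose columns lie in the simplex $\Delta_m=\Delta(\{1,\dots,m\})$.

\begin{lemma}\label{l:process}
Let $(\F_s)_{0\le s\le N}$ be a filtration on a finite probability space $(\Omega,\P)$, with $\F_0$ trivial, and let $0<\theta\le1$. For $1\le s\le N$ let $a_s$ be a random vector in $[-1,\theta]^m$, and let $y_s$ be an $\F_s$-measurable point of $\Delta_m$. Suppose that $\langle a_s,y_t\rangle\le0$ everywhere on $\Omega$ whenever $s\le t$. Then
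$$E_N(m)\ge\frac1N\sum_{s=1}^N\E\min_j\E\big(a_s(j)\mid\F_{s-1}\big)-\theta^2.$$
\end{lemma}

\begin{proof}
Let $K=\Omega$ and $\rho=\P$. Player~1 has an idle action with payoff $0$, and one action $(s,S)$ for each $s\ge1$ and each atom $S$ of $\F_s$. Against column $j$, this action gives the value of $a_s(j)$ at $k$ if $k\in S$, and it gives $-1$ otherwise. By playing at stage $s$ the atom that contains $k$, Player~1 guarantees the average in the statement. It remains to prove that $u\le\theta^2$ at every prior.

The actions $(s,S)$ form a forest, in which the children of $(s,S)$ are the actions $(s+1,S')$ with $S'\subset S$. Given a mixed action $x$, call a vertex \emph{heavy} if its subtree has $x$-mass at least $\theta$. If no vertex is heavy, the actions whose atoms contain a given $k$ have total mass below $\theta$. Then any reply gives at most $\theta^2$.

Otherwise let $(t,S)$ be a deepest heavy vertex, and reply with the value of $y_t$ on $S$. If $k\notin S$, the whole subtree of $(t,S)$ gives $-1$, so the payoff is at most $-\theta+\theta=0$. If $k\in S$, the actions with $s\le t$ give at most $0$. The actions with $s>t$ whose atoms contain $k$ lie in the subtree of a single child of $(t,S)$, and this child is not heavy. So the payoff is again at most $\theta^2$.
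\end{proof}

We first apply the lemma to a randomly labelled tree. Such trees were used for calibration by B.~Peng~\cite{P} and by Zou; see the account in~\cite{T}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:finite}(ii)]
Put $B=\lfloor m^{1/4}\rfloor$ and $d=\lceil\ln N/\ln B\rceil\ge4$. Identify the stages with the first $N$ words of $\{1,\dots,B\}^d$ in lexicographic order. Give each non-empty word of length at most $d$ an independent uniform label from $\{1,\dots,m\}$. Let $\F_s$ be generated by the labels of the prefixes of the stages up to $s$. Let $y_s$ be the empirical distribution of the labels of the $d$ prefixes of $s$.

Let $U_s$ consist of the word $s$ and all the words $(s_1,\dots,s_{\ell-1},b)$ with $\ell\le d$ and $b>s_\ell$. Put
$$a_s(j)=\frac1d-\one\{j\text{ is the label of a word in }U_s\}.$$
Every stage $t\ge s$ has a prefix in $U_s$, so $\langle a_s,y_t\rangle\le0$. No earlier stage has one, and $\#U_s\le Bd$. So $\E(a_s(j)\mid\F_{s-1})\ge1/d-Bd/m$.

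For large $N$ we have $d\le2m^{1/3}$ and hence $Bd^2\le m/4$. Lemma~\ref{l:process} with $\theta=1/d$ gives
$$E_N(m)\ge\frac1d-\frac{Bd}m-\frac1{d^2}\ge\frac1{2d}\ge\frac{\ln m}{20\ln N}.\qedhere$$
\end{proof}

\subsection{Finitely many actions: a fixed dimension}

For fixed $m$ and $N\to\infty$, fresh labels are no longer available. Instead we take points on a paraboloid, so that each is separated from all the others by a tangent plane. Such a plane is predictable, and therefore useless against Player~2. We cancel its conditional mean by rare inequalities of the opposite sign, one for each of $d$ scales.

\begin{proposition}\label{p:fixed}
For every $d\ge1$ there is $c(d)>0$ such that $E_N(3d+1)\ge c(d)N^{-4/d}$ for all $N\ge4^{d^2}$.
\end{proposition}

\begin{proof}
\emph{The points.}
Put $R=\lfloor N^{1/(2d^2)}\rfloor\ge2$, $n=R^{2d}$ and $Q=8dR$. Our alphabet is $\{0,\dots,R-1\}^{2d}$, with its $n$ letters numbered from $1$ to $n$. A \emph{leaf} is a word $b$ of length $d$, and $b^\ell$ denotes its prefix of length $\ell$. To a word assign the point
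$$p(b_1,\dots,b_\ell)=\sum_{r\le\ell}Q^{-r}b_r\in\R^{2d},$$
and put $\varrho_\ell=Q^{-\ell}/4$. Distinct words of length $\ell$ have points at distance at least $4\varrho_\ell$. Extending a word of length $\ell\ge0$ moves its point by at most $\sqrt{2d}\,(R-1)Q^{-\ell}/(Q-1)\le\varrho_\ell$.

For a leaf $w$ define
$$\phi_\ell(w)=|p(w)|^2-|p(w)-p(w^\ell)|^2,\qquad Y(w)=\big(p(w),\phi_1(w),\dots,\phi_d(w)\big).$$
Then $Y(w)\in[0,1]^{3d}$. For a leaf $b$ consider the following affine functions of $(p,\phi)\in\R^{2d}\times\R^d$:
$$D_0^b=0,\qquad D_\ell^b=\phi_\ell-2\langle p,p(b^\ell)\rangle+|p(b^\ell)|^2\quad(1\le\ell\le d).$$
At the point $Y(w)$ we have $D_\ell^b=|p(w)-p(b^\ell)|^2-|p(w)-p(w^\ell)|^2$. Hence, at this point:
\begin{enumerate}
\item[(A)] $D^b_\ell=0$ if $w^\ell=b^\ell$;
\item[(B)] $D^b_d\ge Q^{-2d}$ if $w\ne b$;
\item[(C)] $D^b_{\ell+1}\le2D^b_\ell$ if $\ell<d$ and $w^\ell\ne b^\ell$.
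\end{enumerate}
To check (C), note that $X=|p(w)-p(b^\ell)|\ge3\varrho_\ell$. So $D^b_\ell\ge X^2-\varrho_\ell^2\ge\frac89X^2$, while $D^b_{\ell+1}\le(X+\varrho_\ell)^2\le\frac{16}9X^2$.

\emph{The process.}
For each word $v$ of length less than $d$, draw $\xi_v$ independently and uniformly from $\{1,\dots,n\}$. Call a leaf $b$ \emph{open} if, for all $\ell$, the number of the letter $b_\ell$ is at most $\xi_{b^{\ell-1}}$. List the open leaves lexicographically as $b(0),\dots,b(T-1)$, and put $b(s)=b(T-1)$ for $s\ge T$. The leaf $b(0)$ is deterministic, $T\le n^d\le N$, and $\E T=((n+1)/2)^d$. Let $\F_s$ be generated by $b(0),\dots,b(s)$, and put $y_s=Y(b(s))$.

Fix $s\ge1$ and write $b=b(s-1)$. Let $\mathcal E_\ell$ be the event that the number of $b_\ell$ equals $\xi_{b^{\ell-1}}$, and put $q_\ell=\P(\mathcal E_\ell\mid\F_{s-1})$. If the history contains no repetition, it tells about $\xi_{b^{\ell-1}}$ only that it is at least the number of $b_\ell$. If it contains a repetition, then $\mathcal E_\ell$ is certain. In both cases $q_\ell\ge1/n$. Define the random affine function
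$$\tilde a_s=Q^{-2d}\,\one_{b(s)\ne b}-D_d^b+\sum_{\ell=1}^d2^{d-\ell}\,\frac{\one_{\mathcal E_\ell}}{q_\ell}\,\big(D^b_\ell-2D^b_{\ell-1}\big).$$
After conditioning on $\F_{s-1}$ the sum telescopes to $D_d^b$. So $\E(\tilde a_s\mid\F_{s-1})$ is the constant function
\begin{equation}\label{e:gain}
Q^{-2d}\,\P\big(b(s)\ne b(s-1)\mid\F_{s-1}\big).
\end{equation}

Next we check that $\tilde a_s(y_t)\le0$ for $t\ge s$. Let $w=b(t)$. If $b(s)\ne b$, then $w\ne b$. So the first two terms together are non-positive by (A) and (B). On $\mathcal E_\ell$, the word $b^\ell$ is the last open child of $b^{\ell-1}$. Hence either $w^\ell=b^\ell$ or $w^{\ell-1}\ne b^{\ell-1}$. The $\ell$-th term of the sum is zero in the first case by (A), and it is non-positive in the second case by (C).

\emph{The estimate.}
Identify $\Delta_{3d+1}$ with the simplex in $\R^{3d}$ with vertices $0,3de_1,\dots,3de_{3d}$. It contains $[0,1]^{3d}$. Identify an affine function with the vector of its values at the vertices. There $|D_\ell^b|\le4d$, so $|\tilde a_s|\le C_dn$ with $C_d=17d\,2^d$.

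Apply Lemma~\ref{l:process} to $a_s=\theta\tilde a_s/(C_dn)$. By~\eqref{e:gain},
$$E_N(3d+1)\ge\theta\eps-\theta^2,\qquad\text{where }\eps=\frac{(\E T-1)\,Q^{-2d}}{C_d\,nN}\le1.$$
We have $\E T-1\ge n^d/2^{d+1}$ and $N\le(2R)^{2d^2}=4^{d^2}n^d$. Therefore $\eps\ge c'(d)R^{-4d}\ge c'(d)N^{-2/d}$ with some $c'(d)>0$. It remains to take $\theta=\eps/2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:finite}(i)]
Repeating columns shows that $E_N(m)$ is non-decreasing in $m$. S.~Zamir~\cite{Z} gave a finite game with $\#J=2$ whose error term is at least a positive constant times $N^{-1/2}$ for all $N$. This settles $m\le28$, and it covers small $N$ for every $m$. For $m>28$ apply Proposition~\ref{p:fixed} with $d=\lfloor(m-1)/3\rfloor$, noting that $4/d\le12/(m-3)\le14/m$.

It remains to merge these games into one when $m>28$. For large $r$ let $\Gamma^r$, with prior $\rho^r$, be the finite game constructed for $N=2^r$. Let $z^r$ be a linear majorant of its function $\Cav u$ that touches it at $\rho^r$ (Lemma~\ref{l:support}). The idle action gives $z^r\ge0$. By the minimax theorem, every mixed action $x$ in $\Gamma^r$ has a reply $y$ with $A^k(x,y)\le z^r(k)$ for all states $k$ of $\Gamma^r$.

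Take the disjoint unions of the states and of the rows, with the same $m$ columns. Let the payoff be $-1$ when the state and the row come from different games. Put $\rho=\sum\lambda_r\rho^r$ with $\lambda_r$ proportional to $r^{-2}$.

Consider a mixed action in the union. If no game has mass at least $\frac12$, every reply gives at most $0$ in every state. If $\Gamma^r$ has such mass, reply as above to the part of the action that lies in $\Gamma^r$. This gives at most $z^r(k)$ in the states of $\Gamma^r$, and at most $0$ in the other states. Hence
$$\Cav u(\rho)\le\sum_r\lambda_r\int z^r\,d\rho^r.$$
Player~1 can play optimally in the game that contains the state. So $\err[\Gamma_N(\rho)]\ge\lambda_r\,\err[\Gamma^r_N(\rho^r)]$ for every $r$. Taking $N=2^r$ finishes the proof.
\end{proof}

\section{Concluding remarks}

The maximal variation used in \cite{AM,N,S} measures how much Player~2 can learn, and it gives the worst case for a given prior. The ladder index measures how much he can lose by learning late, and it gives the worst case for given stage games. It would be interesting to find a sharp estimate that takes both the prior and the class into account.

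Identity~\eqref{e:identity} assumes convexity. This is natural, because a component of the state that nobody observes replaces the matrices by their averages. For a class that is not convex, Theorem~\ref{t:char} decides whether the error term tends to zero, but $\Lambda_N$ is only known to be an upper bound on its size.

Theorem~\ref{t:finite} determines the exponent of $E_N(m)$ only up to a constant factor. For $m=2$ the rate is exactly $N^{-1/2}$, and for $m\ge29$ it is strictly slower. We do not know the least $m$ for which the classical rate fails.

If instead Player~1 has $m$ actions, Proposition~\ref{p:hilbert} gives the bound $C\ln m/\ln N$. For fixed $m$ one can do better. Lemma~\ref{l:step} with $b=0$ provides a reply to every forecast of his action, so Player~2 can reply to calibrated forecasts~\cite{FV}. This relates the rate in that case to the optimal rate of calibration.

Finally, all our strategies use the observation of actions. The corresponding condition for games with signals remains to be found.

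\end{document}
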